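\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{comp}[theorem]{Computer result}
\numberwithin{equation}{section}

\title[15-vertex triangulations of $\HP^2$]{Symmetries and topological type of 15-vertex triangulations of the quaternionic projective plane}
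\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaifullin (2023) found the symmetry groups of all $15$-vertex triangulations of~$\HP^2$ and showed that exactly $75$ of the triangulations have at least four symmetries. We shorten the theoretical part of his proof and replace several of its computations by arguments. In particular, we prove by hand that a non-spherical $15$-vertex combinatorial $8$-manifold with an involution is PL homeomorphic to~$\HP^2$. This covers the Brehm--K\"uhnel manifolds, which Gorodkov identified by computer. We also reduce the possible symmetry groups by hand to twelve, of which ten occur. The simplification is partial: the numbers of triangulations, and the topological type of some examples, still rest on computer results quoted from Gaifullin's paper.
\end{abstract}

\maketitle

\section{Introduction}

The symbols $\rC_n$, $\rD_n$, $\rS_n$, and~$\rA_n$ stand for the cyclic, dihedral, symmetric, and alternating groups, with $|\rD_n|=2n$. A \textit{combinatorial $d$-manifold} is a simplicial complex whose vertex links are PL $(d-1)$-spheres. All triangulations below are combinatorial, and $\Sym(K)$ is the automorphism group of~$K$.

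Brehm and K\"uhnel~\cite{BrKu87} proved that a combinatorial $8$-manifold other than the sphere needs $15$ vertices, and that with $15$ vertices it is a manifold `like a projective plane' in the sense of Eells and Kuiper~\cite{EeKu62}. In~\cite{BrKu92} they gave three examples, with groups $\rA_5$, $\rA_4$, and~$\rS_3$. Gorodkov~\cite{Gor19} identified these with~$\HP^2$ by a machine computation of the first Pontryagin class. Gaifullin then obtained the following classification.

\begin{theorem}[Gaifullin,~\cite{Gai}]\label{thm_main}
The subgroups of\/~$\rS_{15}$ that occur as symmetry groups of $15$-vertex triangulations of\/~$\HP^2$ form the ten conjugacy classes in Table~\ref{table_main}. The last column gives the number of isomorphism classes of triangulations with each group, or a lower bound for it in the last three rows.
\end{theorem}

\begin{table}[ht]
\caption{Symmetry groups and numbers of triangulations}\label{table_main}
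\begin{tabular}{|c|c|c|}
\hline
\textbf{Group}&\textbf{Orbits on vertices}&\textbf{Number}\\
\hline
$\rA_5$&15&1\\
$\rA_4$&12, 3&2\\
$\rC_6\times\rC_2$&12, 3&1\\
$\rC_7$&7, 7, 1&19\\
$\rS_3$&6, 3, 3, 3&12\\
$\rC_6$&6, 6, 3&14\\
$\rC_5$&free action&26\\
$\rC_3$&free action&$\ge4617$\\
$\rC_2$&three fixed vertices&$\ge3345$\\
$\rC_1$&&$>670000$\\
\hline
\end{tabular}
\end{table}

The only proof we know of is the one in~\cite{Gai}. It combines fixed point theory, a long case analysis of $3$-spheres, exhaustive enumerations, and machine computations of Pontryagin classes. Our simplification of it yields two results whose proofs need no machine enumeration of $8$-dimensional complexes and no statement from~\cite{Gai}.

\begin{theorem}\label{thm_inv}
Let $K$ be a $15$-vertex combinatorial $8$-manifold that is not a sphere. If\/ $|\Sym(K)|$ is even, then $K$ is PL homeomorphic to~$\HP^2$.
\end{theorem}

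\begin{theorem}\label{thm_groups}
The symmetry group of a $15$-vertex triangulation of\/~$\HP^2$ is conjugate to a group in Table~\ref{table_main} or to one of the subgroups $\rC_2\times\rC_2$ and\/~$\rD_5$ of the transitive group~$\rA_5$.
\end{theorem}

The idea behind Theorem~\ref{thm_inv} is as follows. An involution fixes a copy of~$\CP^2$. A neighborhood of this copy in~$K$ embeds in $\CP^2\times\R^6$ with codimension two, and its dual class~$e$ generates $H^2(\CP^2;\Z)$. The local knots of the embedding have too few vertices to carry any signature. Hence $p_1(K)$ restricts to $p_1(\CP^2)-e^2$, whose value on~$\CP^2$ is $3-1=2$.

\textit{We do not obtain an independent proof of the whole of Theorem~\ref{thm_main}.} We deduce it from the program outputs stated in Computer results~\ref{comp_enum} and~\ref{comp_flip}. These are taken from~\cite{Gai}, we have not rerun them, and they contain the essential difficulty of the counting. Every reduction to these outputs is proved here. The following ingredients of the original proof are no longer needed:
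\begin{itemize}
\item the computations of~$p_1$ for the manifolds with groups~$\rA_5$ and $\rC_6\times\rC_2$;
\item the enumerations that exclude elements of order~$4$, and elements of order~$5$ with fixed vertices;
\item the results of Datta and Bagchi on pseudomanifolds with complementarity;
\item most of the case analysis in~\cite[Section~5]{Gai}, which becomes a short calculation in~$\Z[\rC_5]$.
\end{itemize}

Fixed point complexes appear already in~\cite[Section~7]{BrKu92}. Their systematic use is due to Gaifullin~\cite{Gai,Gai27}, and so are the statements of Propositions~\ref{prop_prime}, \ref{prop_inv}, \ref{prop_five}, and~\ref{prop_links}, up to wording. The complex~$W$ of Section~\ref{sec_top} is an iterated simplicial wedge, cf.~\cite{PrBi80}. That local knots govern the characteristic classes of a PL submanifold of codimension two is a theme of Cappell and Shaneson~\cite{CaSh76}; we prove the special case that we use.

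Section~\ref{sec_fixed} describes the fixed point complexes, and Section~\ref{sec_groups} proves Theorem~\ref{thm_groups}. Section~\ref{sec_links} treats links of $\rC_5$-orbits. Section~\ref{sec_class} states the computer results and derives Theorem~\ref{thm_main} from them and Theorem~\ref{thm_inv}. The latter is proved in Section~\ref{sec_top}, which depends only on Section~\ref{sec_fixed}.

\section{Fixed point complexes}\label{sec_fixed}

\subsection{Preliminaries}
From now on $K$ is a non-spherical combinatorial $8$-manifold on a set~$V$ of $15$ vertices. We use three published facts.
\begin{itemize}
\item $H^*(K;\Z)\cong H^*(\HP^2;\Z)$ as rings~\cite{BrKu87,EeKu62}.
\item $K$ satisfies \textit{complementarity}: of two complementary subsets of~$V$, exactly one is a simplex~\cite[\S20]{ArMa91}.
\item $K$ has $490$ facets~\cite[Section~1]{BrKu92}.
\end{itemize}
By complementarity every $5$-element set is a simplex, any two non-simplices meet, and no two simplices cover~$V$. The minimal non-simplices are the complements of the facets.

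We write $L[A]$ for the full subcomplex of~$L$ on a set~$A$. Its complement in~$L$ deformation retracts onto the full subcomplex on the other vertices. We abbreviate $A\setminus\{a\}$ to $A-a$, and often write simplices as words.

The fixed point set of $g\in\Sym(K)$ is triangulated by the complex~$K^g$ whose simplices are the sets of $g$-orbits with union in~$K$. If $g$ has prime order~$p$, then by Smith's theorem each component of~$K^g$ is a closed $\F_p$-homology manifold, orientable over~$\F_p$; see~\cite[Chapter~V]{Bor60}.

Every combinatorial $3$-manifold with at most $8$ vertices is a sphere~\cite{Alt74}. K\"uhnel's triangulation~$\CP^2_9$ of~$\CP^2$ is the unique $9$-vertex combinatorial $4$-manifold in which all triples are simplices~\cite{KuLa83,BaDa01}.

\subsection{Symmetries of prime order}

\begin{propos}\label{prop_prime}
Let $g\in\Sym(K)$ have prime order~$p$, with $k$ cycles of length~$p$ and $r$ orbits in all. Then every orbit is a simplex, and one of the following holds:
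\begin{enumerate}
\item $(p,k)=(2,6)$ and $K^g\cong\CP^2_9$;
\item $(p,k)$ is $(3,5)$, $(5,2)$, $(5,3)$, or $(7,2)$, and $K^g\cong\mathrm{pt}\sqcup\partial\Delta^{r-2}$.
\end{enumerate}
\end{propos}

\begin{proof}
Put $X=K^g$ and note that $r\ge3$. If some orbit were not a simplex, $X$ would be the simplex on the remaining orbits, contrary to Smith's theorem. So $X$ has $r$ vertices and inherits complementarity.

\textsl{Case 1: $X$ is connected, of dimension~$d$.} Remove a closed facet from~$X$. What remains has the $\F_p$-homology of~$X$ in degrees below~$d$ and no other homology. It also deformation retracts onto the boundary of the complementary minimal non-simplex, a sphere of dimension $r-d-3$. Poincar\'e duality gives $r-d-3=d/2$. As $r<15$, we have $d\in\{2,4,6\}$.

The minimal non-simplices of~$X$ have $d/2+2\le5$ elements, so none consists of fixed vertices only. Thus the $r-k$ fixed vertices form a simplex of~$X$, and $k\ge d/2+2$. Since $k(p-1)=15-r=12-3d/2$ and $kp\le15$, this forces $(d,p,k)=(4,2,6)$. The vertex links of~$X$ are $\F_2$-homology $3$-manifolds, hence $3$-manifolds, and have at most $8$ vertices. So $X$ is a combinatorial manifold. It contains all triples and is therefore~$\CP^2_9$.

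\textsl{Case 2: $X$ is disconnected.} There are no two disjoint non-edges, so some orbit~$\alpha$ is an isolated vertex. Complementarity gives $X\cong\mathrm{pt}\sqcup\partial\Delta^{r-2}$. For any other orbit~$\beta$ we have $|\alpha|+|\beta|\ge6$. Hence $p\ne2$, and $p=3$ implies $k=5$. Finally $k\ne1$. Otherwise the fixed vertices would be adjacent to each other, and the long orbit would lie in a facet together with one of them.
\end{proof}

\subsection{Involutions}
We use the model of~$\CP^2_9$ from~\cite{BaDa94}. Its vertices are the points $(x,y)\in\F_3^2$. Let $\ell_y$ be the horizontal lines. The facets are the unions of two intersecting non-horizontal lines and the sets $\ell_y\cup(\ell_{y+1}-v)$, $v\in\ell_{y+1}$. The automorphisms are the maps $(x,y)\mapsto(\pm x+cy+a,\,y+b)$.

\begin{propos}\label{prop_inv}
For an involution $t\in\Sym(K)$, one can identify $K^t$ with this model so that the three fixed vertices form the line $x=0$. The centralizer of~$t$ then acts on~$K^t$ by maps $(x,y)\mapsto(\pm x,y+b)$, with kernel~$\langle t\rangle$.
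\end{propos}

\begin{proof}
Let $\Phi$ be the set of fixed vertices. Its union with any orbit has at most five elements. So $\Phi$ lies in no minimal non-simplex of~$K^t$, that is, it meets every facet. This excludes horizontal lines.

Suppose that $\Phi$ is not a line. If two of its points lie on a horizontal line, let $c$ be the third point of that line. Otherwise let $c$ be the point where the line through two of them meets the horizontal line through the third. In both cases two non-horizontal lines through~$c$ miss~$\Phi$, a contradiction. So $\Phi$ is a non-horizontal line. An automorphism takes it to $x=0$, whose stabilizer is as stated.

An element of the kernel is a product of some of the six transpositions of~$t$. By Proposition~\ref{prop_prime} it involves all of them or none.
\end{proof}

\section{Restrictions on symmetry groups}\label{sec_groups}

\subsection{The group $\rC_5$ with fixed vertices}

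\begin{propos}\label{prop_five}
Every $g\in\Sym(K)$ of order~$5$ acts freely on~$V$.
\end{propos}

\begin{proof}
Otherwise $V=A\sqcup B\sqcup C$, where $A$ and~$B$ are orbits and $C$ consists of five fixed vertices. The isolated vertex of~$K^g$ is a long orbit, say~$A$. So the $3$-sphere $\link A$ has its vertices in~$B$ and equals~$\partial B$. By complementarity no vertex of~$B$ lies in $\link C$. Thus $\link C=\partial A$, and in the same way $\link B=\partial C$.

For $a\in A$ and $b\in B$, the simplex $(A-a)\cup(B-b)$ lies in two facets. One adds~$a$, and the other adds a vertex $\varphi(a,b)\in C$. Identify $A$ and~$B$ with~$\F_5$ so that $g$ acts by $a\mapsto a+1$, $b\mapsto b-1$. Then $\varphi(a,b)$ depends only on $a+b$.

For $c\in C$, let $M_c$ be the $4$-sphere on $A\cup B$ obtained from $\link(C-c)$ by replacing $c*\partial A$ with~$A$. By complementarity, $ab$ is a non-edge of~$M_c$ exactly when $\varphi(a,b)=c$. A facet of~$M_c$ adjacent to~$A$ contains a vertex~$b$ with at most one non-neighbor in~$A$. So at most one value of $a+b$ is sent to~$c$, and we can identify $C$ with~$\F_5$ so that $\varphi(a,b)=-a-b$.

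Now $M_c$ lies in, and hence equals, the boundary of the cross-polytope whose diagonals are the pairs~$ab$ with $a+b+c=0$. In particular, each of the sets $(C-c)\cup(A-a)\cup\{b\}$ and $(C-c)\cup(B-b)\cup\{a\}$ is a facet exactly when $a+b+c=0$. Hence the same description, with $A,B,C$ permuted cyclically, holds for $\link(A-a)$ and $\link(B-b)$.

This determines all facets with at least four vertices in one of the three sets. There are $15$ of type $(5,4,0)$, $75$ of type $(4,4,1)$, and $15\cdot20$ of type $(4,3,2)$. The total is $390<490$, so some facet omits two vertices from each set. Two of the omitted pairs have the same difference up to sign. By cyclic symmetry we take them to be $a,a'=a+d$ in~$A$ and $b,b'=b+d$ in~$B$. Put $c_j=-a-b-jd$. The facets already found contribute the following triangles to the link of $(A\cup B)\setminus\{a,a',b,b'\}$:
\begin{gather*}
aa'b,\quad aa'b',\quad a'bc_1,\quad ab'c_1,\\
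a'b'c_0,\quad a'c_0c_1,\quad b'c_0c_1,\quad abc_2,\quad ac_1c_2,\quad bc_1c_2.
\end{gather*}
They form a closed surface, so they exhaust this $2$-sphere. But the link also has a triangle inside~$C$, a contradiction.
\end{proof}

\subsection{The groups $\rC_4$, $\rC_{15}$, and $\rD_7$}

\begin{propos}\label{prop_excl}
If $K$ triangulates~$\HP^2$, then $\Sym(K)$ has no subgroup $\rC_4$, $\rC_{15}$, or~$\rD_7$.
\end{propos}

\begin{proof}
The rational class $p_1(K)$ is nonzero and PL invariant. So every symmetry acts trivially on the homology of~$K$ and has Lefschetz number~$3$.

An element~$g$ of order~$4$ acts on~$K^{g^2}$ by $(x,y)\mapsto(-x,y)$. It preserves the facet of~$K$ given by $\ell_0\cup(\ell_1-(0,1))$. The complement~$T$ of this facet consists of a $4$-cycle and two fixed vertices. So $g$ reverses the orientation of the sphere~$\partial T$. This is impossible, because $\partial T$ is a deformation retract of $K$ minus a facet and therefore generates~$H_4(K)$.

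Elements of orders $3$ and~$5$ act freely, so an element of order~$15$ is transitive on~$V$. It then has no fixed point, contrary to the Lefschetz theorem.

Let $g$ have order~$7$, with orbits $A$, $B$, $\{o\}$, and let an involution~$t$ invert~$g$. Since $t$ fixes three vertices, these are $o$, some $a\in A$, and some $b\in B$. Its other orbits are $\alpha_i=\{g^{\pm i}a\}$ and $\beta_i=\{g^{\pm i}b\}$, $i=1,2,3$. Consider the $2$-sphere $\link(ab,K^t)$.

As $B\in K$, the $g$-invariant polygon $\link(A,K)$ avoids~$o$ and so passes through all of~$B$. Thus our sphere contains the triangle $\alpha_1\alpha_2\alpha_3$, and likewise $\beta_1\beta_2\beta_3$. It contains the edges $o\alpha_i$ and~$o\beta_i$, which come from $5$-element sets. It also contains $\alpha_i\beta_i$, since the set $\{a,b\}\cup\alpha_i\cup\beta_i$ is disjoint from its image under~$g^{3i}$ and is therefore a simplex. Contracting $\beta_1\beta_2\beta_3$ gives the complete graph on five vertices, which is not planar.
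\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_groups}]
Put $G=\Sym(K)$. By Proposition~\ref{prop_inv} the centralizer of an involution has order dividing~$12$. Hence $8\nmid|G|$, and there are no elements of order $10$ or~$14$. The same proposition excludes $\rS_3\times\rC_2$. Sylow $3$- and $5$-subgroups act freely on~$V$, and a subgroup of order~$49$ in~$\rS_{15}$ contains a $7$-cycle. So $|G|$ divides~$420$.

Suppose that $7$ divides~$|G|$. The normalizer of~$\rC_7$ fixes a vertex, so it has no element of order $3$ or~$5$. It has no involution either. Thus there are $|G|/7$ Sylow $7$-subgroups. This number divides~$60$, so it is $1$ or~$15$. A group of order~$105$ has a normal Sylow $7$-subgroup, whence $G=\rC_7$.

Otherwise $|G|$ divides~$60$. A group of order $15$, $20$, $30$, or~$60$ other than~$\rA_5$ has an element of order $4$, $10$, or~$15$. The groups that remain are those in the statement. A nontrivial subgroup of~$G$ fixes three vertices if it is a $2$-group, by Proposition~\ref{prop_inv}, and none otherwise. These numbers determine the $G$-set~$V$, and they agree with the actions listed.
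\end{proof}

\section{$\rC_5$-invariant links}\label{sec_links}

Let $g=(1\ 2\ 3\ 4\ 5)(6\ 7\ 8\ 9\ 10)$. Define $L_1,\dots,L_9$ as the unions of the $g$-translates of the complexes in Table~\ref{table_L}, where parentheses denote polygons. These are the complexes $L_i$ of~\cite[Section~5]{Gai}. To get the numbering used there, shift the labels $1,\dots,5$ cyclically by~$3$ in $L_5,L_6,L_9$, and by~$1$ in~$L_7$.

\begin{table}[ht]
\caption{The complexes $L_1,\dots,L_9$}\label{table_L}
\begin{tabular}{|l|l||l|l|}
\hline
$L_1$&$\partial\{1,2,3,4\}*6$&$L_6$&$(1345)*67,\ 1236,\ 1256$\\
$L_2$&$(12345)*67$&$L_7$&$(1253)*67,\ 1246,\ 1356$\\
$L_3$&$(13524)*67$&$L_8$&$(123)*67,\ (235)*68$\\
$L_4$&$(123)*67,\ 1356,\ 2356$&$L_9$&$(1345)*67,\ (235)*68$\\
$L_5$&$(1345)*67,\ 1356,\ 2356$&&\\
\hline
\end{tabular}
\end{table}

\begin{propos}\label{prop_links}
If\/ $\rC_5\subset\Sym(K)$, then the link of some $\rC_5$-orbit is either $\partial\Delta^4$ or, for a suitable generator and numbering, one of $L_1,\dots,L_9$.
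\end{propos}

The choice of the orbit and Case~0 below follow~\cite{Gai}. The saving comes from using integral chains in place of chains modulo~$2$.

\begin{proof}
Let $A,B,C$ be the orbits. Any two triples in~$C$ can be rotated so as to cover~$C$, and no two simplices cover~$V$. So $\link A$ and $\link B$ cannot both have a triangle in~$C$. Say $L=\link A$ has none. If $L\ne\partial\Delta^4$, it has ten vertices. Number them so that $B=\{1,\dots,5\}$, $C=\{6,\dots,10\}$, and the generator is~$g$. The face numbers of~$L$ satisfy $f_3=f_1-10$.

Write $1$-chains on~$B$ as pairs $(x,y)=x[12]+y[13]$ with $x,y\in\Z[\rC_5]$. Let $\equiv$ denote congruence modulo invariant chains, that is, modulo the kernel of $1-g$. This allows adding multiples of $1+g+\dots+g^4$ to each coordinate. The two orbits of triangles are represented by $[123]$ and~$[124]$. Counting nonzero coefficients, we read off all polygons of length at most~$4$ that are congruent, up to sign, to the following chains:
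\begin{equation}\label{eq_poly}
\begin{array}{ll}
\partial[123]=(1+g,\,-1):&(123),\ (1345);\\
\partial[124]=(1,\,g+g^3):&(124),\ (1253);\\
(1+g)\partial[123]\equiv(g-g^3-g^4,\,-1-g):\quad&\text{none};\\
(1+g)\partial[124]\equiv(1+g,\,-1):&(123),\ (1345).
\end{array}
\end{equation}
The graph $L[C]$ has $0$, $1$, or~$2$ orbits of edges.

\textsl{Case 0.} The link of~$6$ lies in~$B$. If it had five vertices, then $f_3\ge30$, whereas $f_1\le35$. So it is the boundary of a tetrahedron, and we obtain~$L_1$.

\textsl{Case 1.} After changing the generator if necessary, $L[C]$ is the pentagon with edge~$67$. Let $Z$ be the link of this edge. Then
$$
\link(6,L)=(7*Z)\cup(10*g^{-1}Z)\cup Y,
$$
where $Y$ consists of triangles in~$B$. As $g$ preserves the orientation of~$L$, we have $(1-g^{-1})Z=\partial Y$ for suitable orientations. If $Y$ is empty, $Z$ is invariant, and we obtain $L_2$ or~$L_3$.

Otherwise $Z$ has length at most~$4$, because a $2$-sphere on at most seven vertices has at most ten triangles. Alexander duality gives $H_2(L[B])=0$. Also $L[B]$ has no tetrahedron, since then $L$ would contain~$\partial B$. So $L[B]$ has just one orbit of triangles. These five triangles lie in ten tetrahedra, two at each vertex of~$C$. Thus $Y$ consists of two translates of $T$, where $T=[123]$ or~$[124]$. Their signs are opposite, because $1+g+\dots+g^4$ annihilates~$\partial Y$ but not~$\partial T$.

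After a cyclic renumbering of~$B$, either $\pm Y=(1-g^{-1})T$ and $\pm Z\equiv\partial T$, or $\pm Y=(g-g^{-1})T$ and $\pm Z\equiv(1+g)\partial T$. In the first case $Z\ne\pm\partial T$, since $T\cup(7*\partial T)$ would be a proper subsphere of $\link(6,L)$. By~\eqref{eq_poly} the first case gives $L_6,L_7$, and the second gives $L_4,L_5$.

\textsl{Case 2.} Here $H_1(L[C])$ has rank~$6$. By Alexander duality so does $H_1(L[B])$, and $L[B]$ has no triangles. Let $Z_1$ and~$Z_2$ be the links of $67$ and~$68$. Their lengths add up to $f_3/5\le7$. After changing the generator if necessary, $Z_2$ has length~$3$ and $Z_1$ has length at most~$4$. The link of~$6$ is a cycle, so $(1-g^{-1})Z_1+(1-g^{-2})Z_2=0$. Hence $Z_1\equiv-(1+g^{-1})Z_2$. Renumber $B$ cyclically so that $Z_2=\pm g\,\partial T$ with $T$ as above. Then~\eqref{eq_poly} gives $L_8$ or~$L_9$.
\end{proof}

\section{Classification}\label{sec_class}

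Given a group $H\subset\rS_{15}$ and some prescribed facets, Gaifullin's program lists the $H$-invariant pure $8$-dimensional complexes on $15$ vertices with the following properties. They contain the prescribed facets, have at least $490$ facets, have each $7$-simplex in exactly two facets, and have no two complementary simplices. We need its output for five kinds of input.

\begin{enumerate}
\item $H=\rC_7$, with one fixed vertex. Nothing is prescribed.
\item $H=\rC_5$, acting freely. One of $\Delta^4*\partial\Delta^4$ and $\Delta^4*L_i$ is prescribed.
\item $H=\rS_3$, with orbits $6,3,3,3$. One orbit of length~$3$ is set aside, and the unions of three of the other four $\rC_3$-orbits are prescribed.
\item $H=\rC_6$, generated by $(1\,\cdots\,6)(7\,\cdots\,12)(13\ 14\ 15)$. The unions of three $\rC_3$-orbits in $\{1,\dots,12\}$ are prescribed. So are six facets of~$\CP^2_9$, where the points $(0,y)$, $(1,y)$, $(2,y)$ stand for $\{13+y\}$, $\{1+y,4+y\}$, $\{7+y,10+y\}$, $y=0,1,2$.
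\item $H=\rC_2\times\rC_2$, acting regularly on each set $\{4y+1,\dots,4y+4\}$, $y=0,1,2$, and fixing $13,14,15$. Twelve facets of~$\CP^2_9$ are prescribed, where $(0,y)$, $(1,y)$, $(2,y)$ stand for $\{13+y\}$, $\{4y+1,4y+2\}$, $\{4y+3,4y+4\}$.
\end{enumerate}

\begin{comp}[{\cite[Sections~3, 4, 6]{Gai}}]\label{comp_enum}
All complexes in the output are combinatorial manifolds of Euler characteristic~$3$. Their isomorphism classes, counted by full symmetry group, are as follows.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$H$&\textbf{Output}\\
\hline
$\rC_7$&19 with $\rC_7$\\
$\rC_5$&26 with $\rC_5$, one with $\rA_5$\\
$\rS_3$&12 with $\rS_3$, one with $\rA_5$\\
$\rC_6$&14 with $\rC_6$, one with $\rC_6\times\rC_2$\\
$\rC_2\times\rC_2$&one with $\rA_5$, two with $\rA_4$, one with $\rC_6\times\rC_2$\\
\hline
\end{tabular}
\end{center}
\end{comp}

A \textit{triple flip} replaces a subcomplex $(A*\partial B)\cup(B*\partial C)\cup(C*\partial A)$, where $A,B,C$ are disjoint $4$-simplices, by the one with the opposite cyclic order. It preserves the PL type~\cite[Lemma~1]{BrKu92}.

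\begin{comp}[{\cite[Sections~8, 9]{Gai}}]\label{comp_flip}
Triple flips connect each manifold above to one of five of them, whose groups are $\rA_5$, $\rC_6\times\rC_2$, $\rC_7$, $\rC_7$, and~$\rC_5$. From these five, flips produce at least $4617$, at least $3345$, and more than $670000$ non-isomorphic manifolds with groups $\rC_3$, $\rC_2$, and~$\rC_1$, respectively. The last three of the five have $p_1^2=4$, as computed by Gorodkov.
\end{comp}

We also need the following criterion~\cite{EeKu62,Kra03}: an $8$-dimensional PL manifold like a projective plane, oriented to have signature~$1$, is PL homeomorphic to~$\HP^2$ if and only if $p_1^2=4$.

\begin{proof}[Proof of Theorem~\ref{thm_main}, given the two computer results]
The first two of the five manifolds are~$\HP^2$ by Theorem~\ref{thm_inv}, and the other three by the criterion. So all the manifolds counted triangulate~$\HP^2$.

Conversely, let $K$ triangulate~$\HP^2$. If $|\Sym(K)|\le3$, its action is given by Proposition~\ref{prop_prime}. Otherwise, by Theorem~\ref{thm_groups}, $\Sym(K)$ contains one of the five groups~$H$. It remains to number the vertices so that $K$ contains the prescribed facets. For~$\rC_7$ there is nothing to do, and for~$\rC_5$ this is Proposition~\ref{prop_links}.

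For $\rS_3$ and~$\rC_6$, the subgroup~$\rC_3$ has fixed point complex $\mathrm{pt}\sqcup\partial\Delta^3$. Its isolated vertex is $H$-invariant, so it is an $H$-orbit of length~$3$. This gives the required unions of $\rC_3$-orbits.

For $\rC_6$ and $\rC_2\times\rC_2$, apply Proposition~\ref{prop_inv} to an involution $t\in H$. In the first case some generator acts on~$K^t$ by $(x,y)\mapsto(x,y+1)$. Choose the vertices $13,1,7$ in the orbits $(0,0),(1,0),(2,0)$, and number the rest along this generator. In the second case another involution~$h$ acts by $(x,y)\mapsto(-x,y)$. Call the vertex $(0,y)$ by $13+y$, the vertices of $(1,y)$ by $4y+1,4y+2$, and their $h$-images by $4y+3,4y+4$.

Thus $K$ occurs in Computer result~\ref{comp_enum}. The manifolds with groups $\rA_5$, $\rA_4$, and $\rC_6\times\rC_2$ all occur in its last row, and the counts follow.
\end{proof}

\section{Topological type of manifolds with an involution}\label{sec_top}

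\subsection{An embedding of codimension two}
Let $t\in\Sym(K)$ be an involution and put $X=K^t\cong\CP^2_9$. We call the six two-element orbits \textit{pairs}. Define
$$
W=\{\tau\subset V:\tau\cap t\tau\in K\},\qquad O=\{\rho\subset V:\rho\cap t\rho=\varnothing\}.
$$
The complex~$O$ is the boundary of a $6$-dimensional cross-polytope. The disjoint sets $\rho$ and~$t\rho$ cannot both be non-simplices, so $O\subset K\subset W$.

Write a point in barycentric coordinates as $y=y_0+y_1$, where $y_0=\min(y,ty)$. Then $y_0$ is invariant and $y_1$ is supported on a simplex of~$O$. This identifies $W$ with the join $X*O$, so that
$$
N:=K\setminus O\ \subset\ W\setminus O\cong X\times\R^6 .
$$
Shrinking $y_1$ deformation retracts $N$ onto~$X$. Shrinking $y_0$ deformation retracts $K\setminus X$ onto~$O$.

\begin{lem}\label{lem_classes}
The class $[X]$ generates $H_4(K;\Z)$. The class $e\in H^2(X\times\R^6;\Z)$ dual to~$N$ is a generator.
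\end{lem}

\begin{proof}
By duality $H_i(K,N)\cong H^{8-i}(O)$, and $O\cong S^5$. Hence $H_4(N)\to H_4(K)$ is an isomorphism, and $H_2(N)$ is generated by a meridian of~$O$. Such a meridian is the link in~$K$ of a facet~$\rho$ of~$O$. This link is the fibre of $N\to\R^6$ over a point of the open orthant spanned by~$\rho$, and $N$ is a product over that orthant. So $N$ meets a slice $X\times\{z\}$ transversally in a generator of~$H_2(X)$.
\end{proof}

For $\tau\in K\setminus O$ put $P_\tau=\link(\tau,W)$ and $\Sigma_\tau=\link(\tau,K)$. A pair is \textit{free} if it misses~$\tau$. Suppose that $\sigma=\tau\cap t\tau$ consists of $r\ge1$ orbits and that there are $u$ free pairs. Counting vertices gives
\begin{equation}\label{eq_free}
u=r+6-|\tau|.
\end{equation}
The complex $P_\tau$ arises from $\link(\sigma,X)$ by doubling the free pairs. More precisely, let $\{v,w\}$ be free, and subdivide the edge~$vw$ if it is present. Then $P_\tau$ becomes the suspension, with poles $v$ and~$w$, of the complex~$Y$ in which this pair is a single vertex. So $P_\tau$ is a sphere of dimension $4-r+u=10-|\tau|$, and $\Sigma_\tau\subset P_\tau$ is a knot of codimension two.

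\subsection{Local knots of dimensions one and two}

\begin{lem}\label{lem_flat}
If $|\tau|\ge6$, then $\Sigma_\tau$ is unknotted in~$P_\tau$.
\end{lem}

\begin{proof}
Only $k=\dim\Sigma_\tau\in\{1,2\}$ needs proof. We use elementary moves across simplices. For locally flat submanifolds these are realized by ambient isotopies~\cite[Chapter~4]{RoSa72}.

Suppose that $\{v,w\}$ is free, and subdivide as above. If $\Sigma=\Sigma_\tau$ contains neither pole, replace a facet~$\delta$ by $v*\partial\delta$. So we may assume that $v\in\Sigma$. Let $L_v,L_w\subset Y$ be the links of the poles in~$\Sigma$. As $k\le2$, the facets of~$\Sigma$ that avoid both poles can be attached to the star of~$v$ one at a time so that the union remains a ball. If $w\notin\Sigma$, stop before the last one. Push each such facet~$\delta$ in turn across $v*\delta$. This is an elementary move of~$\Sigma$, and it changes $L_v$ by an elementary move across~$\delta$ in~$Y$. At the end we have the following.
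\begin{itemize}
\item[(a)] If $w\in\Sigma$, then $L_v$ has become $L_w$, and $\Sigma$ its suspension.
\item[(b)] If $w\notin\Sigma$, then $L_v$ and $\Sigma$ have become boundaries of simplices.
\end{itemize}
This settles the case $k=1$, $u\ge1$.

Let $k=1$ and $u=0$. By~\eqref{eq_free}, $\tau=\sigma\cup\rho$, where $\sigma$ is one orbit and $\rho$ has one vertex in each pair other than~$\sigma$. For $v\in\rho$, apply (a) and~(b) to $\tau-v$. The pair $(Y,L_v)$ is then the knot at~$\tau$. So replacing $v$ by~$tv$ preserves the knot type if the new set is a simplex, and otherwise the knot at~$\tau$ is trivial. It therefore suffices to find one~$\rho$ with $\sigma\cup\rho\notin K$.

The sphere $\link(\sigma,K)$ has dimension $8-|\sigma|$, and its fixed point set is the $3$-sphere $\link(\sigma,X)$. By Alexander duality, $\link(\sigma,K)\cap O$ has the homology of~$S^{4-|\sigma|}$. If it contained every~$\rho$, it would be~$S^{6-|\sigma|}$. This finishes the case $k=1$.

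If $k=2$, then $\Sigma$ is locally flat by the case $k=1$, and $u\ge1$ by~\eqref{eq_free}. Now (a) and~(b) show that $\Sigma$ is unknotted, because $L_w$ is.
\end{proof}

\subsection{Local knots of dimension three}
For $|\tau|=5$ we prove only that the signature vanishes. A \textit{local system} on a family of simplices assigns a complex line to each of them, and compatible isomorphisms to inclusions. On the faces of any one simplex of the family it is trivial.

\begin{lem}\label{lem_five}
Let $\CT$ be a set of triangles and $S\ne\varnothing$ a set of edges on five vertices, one of which is called~$o$. Suppose that a local system is given on~$S$ and on those faces of the simplices $\{o\}\cup\delta$, $\delta\in\CT$, that contain an edge of~$S$. Suppose that a twisted $1$-cochain with support exactly~$S$ satisfies the cocycle equation on every triangle of~$\CT$. Then some nonempty $S'\subset S$ has an even number of edges in every triangle of~$\CT$.
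\end{lem}

\begin{proof}
We induct on $|\CT|$ plus the number of triangles of~$\CT$ avoiding~$o$. Discard triangles with no edge in~$S$. Each remaining triangle has at least two such edges.

An edge of~$S$ lying in no triangle can be taken as~$S'$. If an edge of~$S$ lies in just one triangle, remove both, apply induction, and add the edge to~$S'$ if parity requires it. If $\CT$ contains a triangle $\delta\not\ni o$ and two further faces of $\{o\}\cup\delta$, replace $\delta$ by the fourth face. This changes neither the twisted equations nor those modulo~$2$, since the equations on three faces of a tetrahedron imply the fourth. Assume that none of these reductions applies.

If every edge of~$S$ lies in exactly two triangles, then $|S|\ge|\CT|$ and the equations modulo~$2$ sum to zero. So they have a nonzero solution. Otherwise some edge of~$S$ lies in three triangles. Call the vertices $o,p,q,r,s$.

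Suppose that this edge is $qr$. Then $oqr$ is the only triangle containing $oq$ or~$or$, for any other would allow the last reduction. So $oqr$ has just one edge in~$S$, which is impossible.

Suppose that this edge is $oq$. For the same reason, the only possible triangle avoiding~$o$ is $prs$. If it were in~$\CT$, two of its edges would need second triangles. These would contain~$o$ and again allow the reduction. So every triangle contains~$o$, and hence so does every edge of~$S$. Take $S'=S$.
\end{proof}

\begin{lem}\label{lem_twisted}
If $|\tau|=5$, then $H_3(P_\tau\setminus\Sigma_\tau;\CL)=0$ for every complex local system~$\CL$ of rank one.
\end{lem}

\begin{proof}
We drop the index~$\tau$. By Poincar\'e duality the group is $H^2_c(P\setminus\Sigma;\CL)$, which is computed by cochains on the simplices of~$P$ not in~$\Sigma$. By~\eqref{eq_free} there are two free pairs $\{v,w\}$ and $\{v',w'\}$. Let $\Pi$ be their union. A \textit{cross pair} consists of one vertex from each.

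\textsl{Step 1: reduction to~$\Sigma$.} The cochains on simplices containing~$w$ form a subcomplex. Its second cohomology is $H^1_c$ of the complement of an unknotted $S^2$ in~$S^4$, by Lemma~\ref{lem_flat}, or $H^1(S^4)$ if $w\notin\Sigma$. Both vanish. So it suffices to treat the quotient complex, on the simplices not containing~$w$.

Deleting $w$ turns $P$ into a cone with apex~$v$. The simplices $\delta$ and $\delta\cup\{v\}$ with $v,w\notin\delta$ and $\delta\notin\Sigma$ span an acyclic subcomplex. What is left are the simplices $\delta\cup\{v\}$ with $\delta$ in
$$
R=\{\delta\in\Sigma:\ v,w\notin\delta,\ \delta\cup\{v\}\notin\Sigma\}.
$$
Give $\delta\in R$ the coefficient line of $\delta\cup\{v\}$. We must show that every twisted $1$-cocycle~$\varphi$ on~$R$ is a coboundary. We regard $\varphi$ as zero on the closed star of~$v$.

\textsl{Step 2: vanishing on a full subcomplex.} We choose a set $D\supset\{w,w'\}$ avoiding $v,v'$, and make $\varphi$ vanish on the complex~$\Sigma_0$ obtained from~$\Sigma$ by deleting~$D$. The names within each free pair are chosen in advance to suit the case. Any simplex of~$\Sigma_0$ together with $v$ and~$v'$ is a simplex of~$P$.

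Suppose first that some cross pair, say $vv'$, is not in~$\Sigma$. Take $D=\{w,w'\}$. The open star of~$vv'$ in~$P$ misses~$\Sigma$ and trivializes the local system on $R\cap\Sigma_0$. By Alexander duality $H^1(\Sigma_0)=0$. So $\varphi$ is a coboundary there.

Suppose now that all cross pairs are edges. If some tetrahedron meets $\Pi$ exactly in a cross pair, say~$ww'$, let $D$ be this tetrahedron. If there is none, every edge in the link of a cross pair meets~$\Pi$. A vertex $a\notin\Pi$ of such a link is then adjacent in it to both remaining vertices of~$\Pi$. Applying this to the cross pairs in turn gives $a*\partial\Pi\subset\Sigma$. The second tetrahedron on $vww'$ either is~$\Pi$ or belongs to a second such cone. So $\Sigma$ has at most six vertices, and we take $D=\{w,w'\}$.

Either way $D$ is a simplex, so $\Sigma_0$ is acyclic. Since $\Sigma$ has at most ten vertices, $\Sigma_0$ has at most five besides~$v$. Subtract a coboundary so that $\varphi$ vanishes on a spanning tree of~$\Sigma_0$ containing all edges at~$v$. Suppose that $\varphi$ is still nonzero on~$\Sigma_0$. Apply Lemma~\ref{lem_five}, with $o=v'$, to its support and to the triangles of~$\Sigma_0$ avoiding~$v$. We get a nonzero cocycle of~$\Sigma_0$ modulo~$2$ that vanishes on a spanning tree. This contradicts acyclicity.

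\textsl{Step 3: restoring vertices.} Put back the vertices $x\in D-w$ of~$\Sigma$ one at a time. The part of $\link(x,\Sigma)$ already present is a $2$-sphere with the vertices of at most one simplex deleted, so it is connected. For an edge~$yz$ of this part we have $\varphi(yz)=0$. Hence $\varphi(xy)=0$ if and only if $\varphi(xz)=0$. If $xv$ is an edge, all these values vanish. Otherwise $x\in R$, and subtracting a multiple of its coboundary makes one of them vanish, and hence all. In the end $\varphi=0$.
\end{proof}

\begin{lem}\label{lem_sign}
If $|\tau|=5$, then any Seifert manifold $F^4$ of the knot $\Sigma_\tau\subset P_\tau$ has signature zero.
\end{lem}

\begin{proof}
This is a standard argument, cf.~\cite{Lev69}. The knot is locally flat by Lemma~\ref{lem_flat}. Let $\Theta$ be the Seifert matrix on~$H_2(F;\R)$, so that $\Theta+\Theta^{T}$ is the intersection form. Cutting along~$F$ gives an exact sequence
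$$
H_3(P_\tau\setminus\Sigma_\tau;\CL)\to H_2(F;\mathbb C)\xrightarrow{\,z\Theta+\Theta^T\,}H_2(P_\tau\setminus F;\mathbb C),
$$
where $z\ne0$ is the monodromy of~$\CL$. By Lemma~\ref{lem_twisted}, the Hermitian form $\omega\Theta+\bar\omega\Theta^T$ is nondegenerate whenever $|\omega|=1$. So its signature is constant. The forms at $\omega=1$ and $\omega=-1$ are opposite, so the signature is zero.
\end{proof}

\subsection{The first Pontryagin class}

\begin{proof}[Proof of Theorem~\ref{thm_inv}]
We use Thom's construction of rational Pontryagin classes~\cite[\S20]{MiSt74}. For large~$m$, Serre's theorem provides a compactly supported PL map $N\times\R^m\to S^{4+m}$ whose generic fibre~$Z^4$ represents a nonzero multiple of~$[X]$. Extend the map to a neighborhood in $(W\setminus O)\times\R^m$. Make it simplicial near its support, in a triangulation compatible with the simplices of~$K$. A generic fibre is then a pair of oriented manifolds $Z^4\subset M^6$ with a product neighborhood, and $Z$ is closed. Thus
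$$
3\sign Z=\langle p_1(K),[Z]\rangle .
$$
Moreover, $p_1(M)$ is the restriction of $p_1(X\times\R^6)$, and the class dual to~$Z$ in~$M$ is the restriction of~$e$.

A generic fibre meets only simplices of dimension at least $4+m$. So the local knots of $Z\subset M$ are, up to suspension, the knots $\Sigma_\tau\subset P_\tau$ with $|\tau|\ge5$. By Lemma~\ref{lem_flat}, $Z$ is locally flat except at finitely many points, where it is the cone on a knot with $|\tau|=5$. Replace each such cone, inside a small ball, by a Seifert manifold pushed into that ball. The result~$Z'$ is locally flat and homologous to~$Z$. Lemma~\ref{lem_sign} and additivity give $\sign Z'=\sign Z$.

A locally flat PL submanifold of codimension two has a normal $2$-plane bundle~\cite{Wal67}. For~$Z'$ its Euler class is the restriction of~$e$. Therefore
$$
3\sign Z'=\langle p_1(X\times\R^6)-e^2,[Z]\rangle .
$$
Orient $X$ as~$\CP^2$. Comparing the two formulas and using Lemma~\ref{lem_classes}, we find
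$$
\langle p_1(K),[X]\rangle=\langle p_1(X)-e^2,[X]\rangle=3-1=2 .
$$
Since $[X]$ generates $H_4(K;\Z)$, we have $p_1^2[K]=4$. By the criterion of~\cite{EeKu62,Kra03}, $K$ is PL homeomorphic to~$\HP^2$.
\end{proof}

\section{Concluding remarks and open questions}

According to the flip sequences reported in~\cite[Sections~8, 10]{Gai}, forty of the $75$ manifolds with at least four symmetries are connected to a manifold with an involution. For these no machine computation of~$p_1$ is needed. The others are the $26$ manifolds with group~$\rC_5$ and nine of those with group~$\rC_7$.

The complex~$W$ makes sense for any six disjoint pairs of vertices, even when exchanging them is not a symmetry. This suggests a way to approach the remaining manifolds.

\begin{question}
Can the vertices of every non-spherical $15$-vertex combinatorial $8$-manifold be divided into six pairs and three singletons so that the sets of blocks whose union is a simplex form~$\CP^2_9$?
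\end{question}

The two extra groups in Theorem~\ref{thm_groups} do act on a triangulation, and only the enumeration shows that neither is a full symmetry group.

\begin{question}
Is there a direct reason why invariance under $\rC_2\times\rC_2$ or\/~$\rD_5$ forces a symmetry of order~$3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alt74} A. Altshuler, \textit{Combinatorial $3$-manifolds with few vertices}, J. Combin. Theory Ser.~A \textbf{16} (1974), 165--173.

\bibitem{ArMa91} P. Arnoux, A. Marin, \textit{The K\"uhnel triangulation of the complex projective plane from the view point of complex crystallography, II}, Mem. Fac. Sci. Kyushu Univ. Ser.~A \textbf{45} (1991), 167--244.

\bibitem{BaDa94} B. Bagchi, B. Datta, \textit{On K\"uhnel's $9$-vertex complex projective plane}, Geom. Dedicata \textbf{50} (1994), 1--13.

\bibitem{BaDa01} B. Bagchi, B. Datta, \textit{A short proof of the uniqueness of K\"uhnel's $9$-vertex complex projective plane}, Adv. Geom. \textbf{1} (2001), 157--163.

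\bibitem{Bor60} A. Borel et al., \textit{Seminar on transformation groups}, Ann. of Math. Stud. \textbf{46}, Princeton, 1960.

\bibitem{BrKu87} U. Brehm, W. K\"uhnel, \textit{Combinatorial manifolds with few vertices}, Topology \textbf{26} (1987), 465--473.

\bibitem{BrKu92} U. Brehm, W. K\"uhnel, \textit{$15$-vertex triangulations of an $8$-manifold}, Math. Ann. \textbf{294} (1992), 167--193.

\bibitem{CaSh76} S. Cappell, J. Shaneson, \textit{Piecewise linear embeddings and their singularities}, Ann. of Math. \textbf{103} (1976), 163--228.

\bibitem{EeKu62} J. Eells, N. Kuiper, \textit{Manifolds which are like projective planes}, Publ. Math. IH\'ES \textbf{14} (1962), 5--46.

\bibitem{Gai} A. A. Gaifullin, \textit{New examples and partial classification of $15$-vertex triangulations of the quaternionic projective plane}, arXiv:2311.11309.

\bibitem{Gai27} A. A. Gaifullin, \textit{On possible symmetry groups of $27$-vertex triangulations of manifolds like the octonionic projective plane}, arXiv:2310.16679.

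\bibitem{Gor19} D. Gorodkov, \textit{A $15$-vertex triangulation of the quaternionic projective plane}, Discrete Comput. Geom. \textbf{62} (2019), 348--373; arXiv:1603.05541.

\bibitem{Kra03} L. Kramer, \textit{Projective planes and their look-alikes}, J. Differential Geom. \textbf{64} (2003), 1--55.

\bibitem{KuLa83} W. K\"uhnel, G. Lassmann, \textit{The unique $3$-neighborly $4$-manifold with few vertices}, J. Combin. Theory Ser.~A \textbf{35} (1983), 173--184.

\bibitem{Lev69} J. Levine, \textit{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

\bibitem{MiSt74} J. Milnor, J. Stasheff, \textit{Characteristic classes}, Ann. of Math. Stud. \textbf{76}, Princeton, 1974.

\bibitem{PrBi80} J. S. Provan, L. Billera, \textit{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

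\bibitem{RoSa72} C. Rourke, B. Sanderson, \textit{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Wal67} C. T. C. Wall, \textit{Locally flat PL submanifolds with codimension two}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 5--8.

\end{thebibliography}

\end{document}
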